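\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amssymb,amsmath,microtype}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
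\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\subs}{\subseteq}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\lead}{lead}

\title{Narrow polynomial configurations in the prime lattice:\\ an exponent independent of the polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_0,\dots,P_l\in\Z[y]^d$ vanish at $0$, and suppose that no two of them agree identically in any coordinate. We show that, for large $N$, every subset of $\PP_N^d$ of fixed positive relative density contains a configuration $x+P_0(y),\dots,x+P_l(y)$ with $0<y<\log^L N$, where $L$ depends only on $d$ and $l$. In the theorems of Tao and Ziegler (for $d=1$) and of Lott, Magyar, Petridis and Pintz the exponent depends on the degrees of the polynomials, and the latter theorem requires a stronger general position hypothesis. We treat the sieve weights without PET induction, and we control polynomial averages of bounded functions by a box norm whose order does not depend on the degrees.
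\end{abstract}

\section{Introduction}

The Green--Tao theorem \cite{GT08} finds arithmetic progressions of every length in any relatively dense set of primes. Tao and Ziegler proved the same for polynomial progressions \cite{TZ08}, and later showed that the step can be kept below a power of a logarithm \cite{TZ14,TZ18}. We write $\PP_N$ for the primes not exceeding $N$.

\begin{known}\label{A}
Let $P_0,\dots,P_l\in\Z[y]$ vanish at $0$ and have degree at most $D$. There is $L=L(l,D)$ such that, for $\delta>0$ and $N$ large, every $A\subs\PP_N$ with $|A|\ge\delta|\PP_N|$ contains a progression $x+P_0(y),\dots,x+P_l(y)$ with $0<y<\log^LN$.
\end{known}

In the prime lattice, linear configurations in general position were obtained by Cook and Magyar \cite{CM12}, and arbitrary linear configurations in \cite{CMT18,FZ15,TZ15}. Lott, Magyar, Petridis and Pintz \cite{LMPP} carried Theorem~\ref{A} over to this setting. They call a configuration $P_0,\dots,P_l\in\Z[y]^d$ of distinct polynomials \emph{in general position} if the leading coefficient of each difference $P_j-P_{j'}$, $j\ne j'$, has no zero coordinate.

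\begin{known}\label{B}
Let $P_j(y)=p_j(y)v_j$, with $p_j\in\Z[y]$, $p_j(0)=0$ and $v_j\in\Z^d$, form a configuration $\mathcal P$ in general position. There is $L=L(\mathcal P)$ such that, for $\delta>0$ and $N$ large, every $A\subs\PP_N^d$ with $|A|\ge\delta|\PP_N|^d$ contains $x+P_0(y),\dots,x+P_l(y)$ for some $x$ and some $0<y<\log^LN$.
\end{known}

In both theorems the exponent is dictated by PET induction. Each step of that procedure duplicates the sieve weights, so $L$ grows rapidly with the degrees, as Tao and Ziegler point out in \cite{TZ14}. The known lower bound, on the other hand, only counts points and coordinates. We show that the exponent can in fact be chosen without reference to the polynomials. We also relax the general position hypothesis to the following condition, which appears in \cite{LMPP} as a hypothesis on the sieve correlations.

\begin{defn}
A family of $\Z^d$-valued polynomials vanishing at $0$ is non-degenerate if, for any two of its members, every coordinate of their difference is a nonzero polynomial.
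\end{defn}

\begin{thm}\label{main}
For all $d,l\ge1$ there is $L=L(d,l)$ with the following property. Let $\mathcal P=(P_0,\dots,P_l)$ be a non-degenerate family in $\Z[y]^d$, let $\delta>0$ and let $N\ge N(\delta,\mathcal P)$. Then every $A\subs\PP_N^d$ with $|A|\ge\delta|\PP_N|^d$ contains $l+1$ distinct points
\[
x+P_0(y),\ \dots,\ x+P_l(y)\qquad\text{with}\quad x\in\Z^d,\quad y\in\Z,\quad 0<y<\log^LN .
\]
\end{thm}

\underline{Remarks.}
\begin{itemize}
\item Theorem~\ref{main} contains Theorem~\ref{B}, and it improves Theorem~\ref{A} already for $d=1$. For instance, one absolute constant $L$ serves for all progressions $x,\,x+P(y),\,x+Q(y)$.
\item The configuration $x,\ x+(y,y^3),\ x+(2y,2y^3)$ is non-degenerate but not in general position.
\item The dependence on $d$ and $l$ cannot be removed. Take $P_j(y)=jy(1,\dots,1)$. By the upper bound sieve, $\PP_N^d$ contains $O(YN^d\log^{-d(l+1)}N)$ configurations with $0<y\le Y$. Deleting a point from each, as is done in \cite{TZ14} for $d=1$, shows that $L(d,l)\ge dl$.
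\end{itemize}

The proof is a transference argument. We write $[M]=\{1,\dots,M\}$, $[\pm M]=[-M,M]\cap\Z$ and $T^hf(x)=f(x+h)$, and $\EE$ denotes an average. After the $W$-trick, configurations in $X=(\Z/N\Z)^d$ are counted by
\begin{equation}\label{La}
\La(f_0,\dots,f_l)=\EE_{x\in X}\,\EE_{y\in[M]}\prod_{j=0}^l f_j\big(x+P_j(Wy)/W\big).
\end{equation}
In Section 3 we show that such an average is negligible if one function is $\nu-1$, where $\nu$ is the sieve majorant, and the others are bounded by $\nu+1$. Only the Cauchy--Schwarz inequality and translations of $x$ are used, so the number of steps depends on the number of points alone.

This does not yet give a dense model. For that, $\nu-1$ must be orthogonal to products of many dual functions, their number depending on $\delta$ and $\mathcal P$. Products cost nothing for the dual functions of the box norms
\[
\|f\|_{Q_1,\dots,Q_m}^{2^m}=\EE_{h_1\in Q_1-Q_1}\cdots\EE_{h_m\in Q_m-Q_m}\,\EE_x\,\Delta_hf(x),\qquad \Delta_hf=\prod_{\om\in\{0,1\}^m}T^{\om\cdot h}f,
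\]
where the $Q_i$ and their difference sets are finite multisets. We therefore need to control \eqref{La} by a box norm of order independent of the degrees. This is the main part of the paper. Put
\[
I_k=\{m\in\Z:\ k!\,W^k\mid m,\ \ |m|\le M^{1/2}/k\}.
\]

\begin{thm}\label{box}
For all $d,l\ge1$ there is $s=s(d,l)$ with the following property. Let $P_0,\dots,P_l\in\Z[y]^d$ be distinct and vanish at $0$. For $j<j'$ let $v_{jj'}\in\Z^d$ lie in the rational span of the coefficients of $P_j-P_{j'}$. Then for every $\eps>0$ there is $k$ such that, whenever $N,W\ge1$, $M\ge(kW)^{8k}$, and $f_0,\dots,f_l:X\to[-1,1]$ satisfy $|\La(f_0,\dots,f_l)|\ge\eps$, each $f_j$ has box norm at least $1/k$ along the list consisting of $s$ copies of each of the sets $I_kv_{ii'}$, $i<i'$.
\end{thm}

For $d=1$ the question of bounding complexity in terms of length goes back, in ergodic form, to Bergelson, Leibman and Lesigne \cite{BLL07}. Theorem~\ref{box} concerns bounded functions, so its proof may use PET induction freely. It does so through a theorem of Kravitz, Kuca and Leng \cite{KKL}. We prove Theorem~\ref{box} for nilsequences in Sections 5 and 6, and reduce the general case to this one in Section 7. The reduction draws on concatenation \cite{TZ16,DKKST} and on seminorm smoothing \cite{FK}. Theorem~\ref{main} then follows by the densification method of Conlon, Fox and Zhao \cite{CFZ15}, which was first applied to narrow progressions in \cite{TZ14}.

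\subsection*{Further directions.}
Our exponent is very large, and we obtain no bound for $N(\delta,\mathcal P)$. It is natural to guess that every $L>dl$ is admissible. This is not known even for $k$-term arithmetic progressions with $k\geq3$, where the best exponent is $k2^{k-3}+\eps$, due to Shao \cite{Shao}. We also do not treat configurations, such as corners, in which two points share a coordinate. Theorem~\ref{box} covers them, but our transference argument does not, because two points then share a sieve weight.

\section{The majorant and the polynomial forms condition.}

We use the construction of \cite{TZ14,LMPP}. Let $A\subs\PP_{N'}^d$ have relative density at least $\delta$. Put $w=\frac1{10}\log\log\log N'$, $W=\prod_{p<w}p$ and $N=\lfloor N'/W\rfloor$, and identify $[N]^d$ with $X$. Fix a smooth even function $\chi$ supported on $[-1,1]$ with $\chi(0)\ge1/2$ and $\int_0^1|\chi'|^2=1$. For small $\eps_0>0$ and $b\in[W]$ coprime to $W$ let
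\[
\nu_b(n)=\frac{\eps_0\phi(W)\log N}{W}\Big(\sum_{m\mid Wn+b}\mu(m)\,\chi\Big(\frac{\log m}{\eps_0\log N}\Big)\Big)^2 .
\]
By the prime number theorem and the pigeonhole principle, there is a vector $b$ of such residues for which the functions
\[
\nu(x)=\prod_{i=1}^d\nu_{b_i}(x_i),\qquad f(x)=\Big(\frac{\eps_0\phi(W)\log N}{10W}\Big)^d\,1_A(Wx+b)\,1_{[\sqrt N,N-\sqrt N]^d}(x)
\]
satisfy
\begin{equation}\label{fnu}
0\le f\le\nu,\qquad \EE f\ge\delta'=\delta'(\delta,d,\eps_0)>0 .
\end{equation}
The only sieve estimate we need is \cite[Corollary 10.5]{TZ08}, in the form stated in \cite[Section 3]{TZ14}. Write $\Exp(t)=e^t-1$. If $\eps_0$ is small in terms of $n_0$, if $n\le n_0$ and if $h_1,\dots,h_n=O(\sqrt N)$, then
\begin{equation}\label{sieve}
\EE_{x\in\Z/N\Z}\prod_{j=1}^n\nu_b(x+h_j)=1+o(1)+O\bigg(\Exp\bigg(O_{n_0}\bigg(\sum_{j<j'}\ \sum_{\substack{w\le p\le\exp(\log^2N)\\ p\mid h_j-h_{j'}}}\frac1p\bigg)\bigg)\bigg).
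\end{equation}

Let $M=\lfloor\log^{L_0}N\rfloor$. An \emph{admissible range} is a product of a fixed number of sets $qW^k\cdot I$, where $q,k\ge1$ are fixed integers and $I\subs[\pm M]$ is an interval of length at least $M^{1/3}$. The next statement is the polynomial forms condition of \cite{TZ14,LMPP}. We include the proof to make clear that $\eps_0$ and $L_0$ do not depend on the polynomials.

\begin{prop}\label{forms}
Given $d$ and $n_0$, there are $\eps_0$ and $L_0$ such that, for every fixed non-degenerate family $R_1,\dots,R_n\in\Z[\by]^d$ with $n\le n_0$, in any number of variables, and for $\by$ in an admissible range,
\[
\EE_\by\,\EE_{x\in X}\prod_{j=1}^n\nu\big(x+R_j(\by)/W\big)=1+o(1).
\]
\end{prop}

\begin{proof}
Let $S(\by)$ be the set of primes in $[w,\exp(\log^2N)]$ dividing some coordinate of some $R_j(\by)-R_{j'}(\by)$, $j\neq j'$. The average over $x$ splits over the coordinates. By \eqref{sieve} it equals $1+o(1)+O(\Exp(C\sum_{p\in S(\by)}1/p))$ with $C=C(d,n_0)\ge1$. Telescoping and Mertens' theorem give
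\[
\Exp\Big(C\sum_{p\in S}\frac1p\Big)\ll\sum_{p\in S}\frac{\log^Cp}{p}.
\]
For large $N$ our fixed nonzero polynomials remain nonzero modulo each $p\ge w$, and $qW^k$ is invertible modulo $p$. By the Schwartz--Zippel lemma, $p\in S(\by)$ has probability $O(p^{-1}+M^{-1/3})$. The degrees and the number of variables affect only the implied constant. The total error is
\[
o(1)+O\Big(\sum_{p\ge w}p^{-2}\log^Cp+M^{-1/3}\log^{2C}N\Big),
\]
which is $o(1)$ if $L_0=6C+1$.
\end{proof}

\section{A von Neumann inequality without PET induction.}

\begin{prop}\label{vn}
Let $\eps_0,L_0$ be as in Proposition~\ref{forms}, with $n_0\ge(m+1)2^{2^m}$. Let $R_0,\dots,R_m\in\Z[\by]^d$ be a fixed non-degenerate family and let $\by$ run over an admissible range. Then, uniformly over functions with $|f_j|\le\nu+1$,
\[
\EE_\by\,\EE_x\ (\nu-1)\big(x+R_0(\by)/W\big)\prod_{j=1}^mf_j\big(x+R_j(\by)/W\big)=o(1).
\]
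\end{prop}

\begin{proof}
Put $r_j=R_j/W$ and let $\by_1,\by_2,\dots$ be independent copies of $\by$. To a word $\om\in\{0,\dots,m\}^n$ attach the point $x+r_{\om_1}(\by_1)+\dots+r_{\om_n}(\by_n)$. A \emph{system} is a set of words of a common length, each labelled by one of $\nu-1,\nu+1,f_1,\dots,f_m$. Its \emph{value} is the average of the product of the labels, each evaluated at the point of its word. We must estimate the value of a system of $m+1$ words of length one.

Distinct words give a non-degenerate family. By Proposition~\ref{forms}, a system of at most $n_0$ words with all labels $\nu\pm1$ has value $O(1)$, and has value $o(1)$ if the label $\nu-1$ occurs.

Choose a position $a$ and a letter $j$. After the substitution $x\mapsto x-r_j(\by_a)$, the words with $\om_a=j$ no longer depend on $\by_a$. Bound their labels by $\nu+1$ and apply the Cauchy--Schwarz inequality with these weights, duplicating $\by_a$ to $\by_a,\by_a'$. Then substitute $x\mapsto x+r_j(\by_a)+r_j(\by_a')$. The square of the old value is at most $O(1)$ times the value of a new system, in which position $a$ has been split in two:
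\begin{itemize}
\item a word with $\om_a=j$ gets the letters $jj$ there, and the label $\nu+1$;
\item a word with $\om_a=i\ne j$ yields two words, with $ij$ and with $ji$ there, and both keep its label.
\end{itemize}
The new words are distinct, and their number has at most doubled.

For $j=1,\dots,m$ in turn, let round $j$ consist of applying this operation, with the letter $j$, to each position present at the start of the round. A word labelled $f_j$ always contains the letter $j$, so round $j$ removes the label $f_j$. At the start of round $j$ the words labelled $\nu-1$ contain only letters smaller than $j$, so their descendants keep that label during the round. After $2^m-1$ operations in all, we reach a system of at most $n_0$ words with labels $\nu\pm1$, in which $\nu-1$ occurs. Its value is $o(1)$.
\end{proof}

\section{Dual functions and their factors.}

From now on we work in an ultraproduct, as in \cite{GTZ12,TZ16}. We use Loeb measure, the Fubini theorem for Loeb measures, countable saturation, and the fact that a bounded measurable function is almost everywhere the standard part of a bounded internal one. We write $\st$ for the standard part and $\approx$ for infinitesimal closeness. Functions are real-valued. In Sections 4--7, $N,W,M$ are arbitrary nonstandard positive integers such that
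\begin{equation}\label{MW}
(kW)^k\le M\qquad\text{for all standard }k.
\end{equation}

Let $Z$ be an ultraproduct of finite abelian groups. A \emph{factor} is the $L^2$ space of a sub-$\sigma$-algebra. An internal finite multiset $Q$ in $Z$ is a \emph{F\o lner set} for a subgroup $H$ if $Q$ and $Q+h$ are infinitesimally close in total variation for each $h\in H$. We call $H$ \emph{regular} if it has F\o lner sets $Q^{(1)},Q^{(2)},\dots$ whose supports decrease to $H$. By saturation, any F\o lner set of $H$ is then moved by at most $\eps$ by every element of $Q^{(k)}$, once $k$ is large. Sums of regular subgroups are regular.

There are two basic examples. First, put $E=\bigcap_kI_k$. Then the image $Ev$ in $X$ is regular for $v\in\Z^d$. Second, a \emph{box} is a set $B=\prod_{i=1}^r[\pm M_i]$ with all $M_i$ unbounded, and we put
\[
B^\circ=\{n\in B:\ n_i/M_i\approx0\text{ and }k\mid n_i\text{ for all $i$ and all standard }k\ge1\}.
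\]
This is a vector space over $\Q$. If $\theta$ is an internal homomorphism into $Z$, then $\theta(B^\circ)$ is regular, with $Q^{(k)}=\theta\{n: k!\mid n_i,\ |n_i|\le M_i/k\}$.

A \emph{list} is a finite or countable multiset of regular subgroups. We write $(\bc,\bb)$ for the union of two lists, and $H^\infty$ for infinitely many copies of $H$. A bounded function is \emph{$\bc$-uniform} if $\|f\|_{Q_1,\dots,Q_m}=0$ whenever the $Q_i$ are F\o lner sets for the members of a finite sublist of $\bc$. A \emph{dual function} of $\bc$ is a function
\[
\EE_{h_i\in Q_i-Q_i}\prod_{\om\in\{0,1\}^m\setminus\{0\}}T^{\om\cdot h}f_\om
\]
with such $Q_i$ and with bounded \emph{constituents} $f_\om$. Let $\cZ(\bc)\subs L^2(Z)$ be the closed span of the dual functions, and $\Pi_\bc$ the orthogonal projection onto it. The space $\cZ(\bc)$ grows when the list is lengthened or its groups are made smaller. These are the box factors of Host \cite{Host09} and of \cite{TZ16}; we verify the properties that we need.

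Consider a product of dual functions of a finite list. Adding the same $h\in\prod_i(Q_i^{(k)}-Q_i^{(k)})$ to the averaging variable of every factor changes the product very little. Averaging over $h$ first, we obtain:
\begin{quote}
$(*)$ For all large $k$, a product of dual functions is uniformly within $\eps$ of an average of dual functions with F\o lner sets $Q_i^{(k)}$, whose constituents are products of translates of the original ones.
\end{quote}

\begin{lem}\label{factor}
The space $\cZ(\bc)$ is a translation-invariant factor. A bounded function is orthogonal to it if and only if it is $\bc$-uniform, and it suffices to test uniformity on the sets $Q_i^{(k)}$ with $k$ large.

Let $\cY$ be a factor invariant under an internal subgroup $Z_0$ containing the members of $\bc$. Then $\Pi_\bc\cY=\cY\cap\cZ(\bc)$, and this space is spanned by the dual functions with constituents in $\cY$ and F\o lner sets in $Z_0$. In particular, the projections $\Pi_\bc$ commute.
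\end{lem}

\begin{proof}
Let $\cZ'\subs\cY\cap\cZ(\bc)$ be the closed span of the dual functions just described. By $(*)$ it is the closure of a unital algebra of bounded functions, hence a factor. A bounded $f\in\cY$ orthogonal to $\cZ'$ is orthogonal to its own dual functions along the $Q_i^{(k)}$ for large $k$, so the corresponding box norms vanish. By $(*)$ and the Gowers--Cauchy--Schwarz inequality, the vanishing of these norms implies $f\perp\cZ(\bc)$. Hence $\Pi_\bc\cY=\cZ'$. Taking $\cY=L^2(Z)$ gives the first paragraph.
\end{proof}

Box norms satisfy $\|f\|_{Q_1,\dots,Q_{m+m'}}^{2^{m+m'}}=\EE_h\|\Delta_hf\|_{Q_{m+1},\dots,Q_{m+m'}}^{2^{m'}}$. Since countably many norms suffice to test uniformity, we have for finite $\bc$:
\begin{equation}\label{rec}
f\text{ is }(\bc,\bb)\text{-uniform}\iff\Delta_hf\text{ is $\bb$-uniform for a.e. $h$, for all F\o lner sets of }\bc.
\end{equation}

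The next lemma is a weak form of the concatenation theorem of \cite{TZ16}.

\begin{lem}\label{concat}
If a bounded $f\in\cZ(H^\infty)$ is uniform for $((H+H_1)^\infty,\dots,(H+H_m)^\infty)$, then it is uniform for $(H_1^\infty,\dots,H_m^\infty)$. In particular, $\cZ(H^\infty)\cap\cZ(H_1^\infty)=\cZ((H+H_1)^\infty)$.
\end{lem}

\begin{proof}
By iteration, it is enough to show that $(\bc,(H+H_1)^\infty)$-uniformity of $f$ implies $(\bc,H_1)$-uniformity. By \eqref{rec} we may assume that $\bc$ is empty. The function $f'=\Pi_{H_1}f$ lies in $\cZ(H^\infty)$ and is $(H+H_1)^\infty$-uniform. Like every element of $\cZ(H_1)$, it is nearly invariant in $L^2$ under the F\o lner sets $Q_1^{(k)}$ of $H_1$ for large $k$. Hence, for any F\o lner set $Q$ of $H$,
\[
\|f'\|_{Q,\dots,Q}=\lim_{k\to\infty}\|f'\|_{Q+Q_1^{(k)},\dots,Q+Q_1^{(k)}}=0 .
\]
Thus $f'$ is $H^\infty$-uniform, and $f'=0$. For the last assertion, apply the first to $f-\Pi_{(H+H_1)^\infty}f$.
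\end{proof}

Let $G$ be a standard connected, simply connected nilpotent Lie group with a lattice $\Gamma$. A \emph{polynomial sequence} is a map $g:{}^*\Z^r\to{}^*G$ such that $\log g$ is a polynomial of standard degree with nonstandard coefficients. A \emph{nilsequence} is a function $F(\st g(n)\Gamma)$ with $F$ continuous on $G/\Gamma$. The nilsequences span a factor $\Nil(B)$ of $L^2(B)$. We use the inverse theorem of Green, Tao and Ziegler \cite{GTZ12} and its converse.

\begin{known}\label{inv}
A bounded function on a box $B$, extended by zero, is orthogonal to $\Nil(B)$ if and only if all its normalized Gowers norms vanish.
\end{known}

The inverse theorem for a box follows from that for an interval by a linear Freiman isomorphism. The converse has the same proof in every dimension: the value of $g(n)\Gamma$ at one vertex of a cube of large dimension is a continuous function of its values at the other vertices. See \cite[Section 11]{GT10} and \cite[Section 6]{GT12}.

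\begin{lem}\label{window}
Let $H=\theta(B^\circ)$ and write $f_x(n)=f(x+\theta(n))$. A bounded $f$ lies in $\cZ(H^\infty)$ if and only if $f_x\in\Nil(B)$ for almost every $x$.
\end{lem}

\begin{proof}
If $f$ is a dual function along the $Q^{(k)}$, then $f_x$ is an average over cubes whose sides have a bounded density on $2B$. By the Cauchy--Schwarz inequality it is orthogonal to every bounded function with vanishing Gowers norms, so $f_x\in\Nil(B)$. This passes to $L^2$ limits for almost every $x$.

Conversely, let $f_x\in\Nil(B)$ almost everywhere and put $f'=f-\Pi_{H^\infty}f$. Then $f'_x\in\Nil(B)$ almost everywhere as well. By \eqref{rec}, $\int\Delta_{\theta(h)}f'=0$ for almost every $h\in(2B)^m$. Integrating over $x$ shows that all Gowers norms of $f'_x$ vanish for almost every $x$. Hence $f'=0$.
\end{proof}

\section{Two algebraic lemmas.}

The first lemma is the source of the independence of the degrees. Its proof uses a chain of ideals generated by successive derivatives, a device familiar from \cite{NY99}. We need the following facts about polynomial rings over a field, in which the bounds depend only on the number of variables and the given degree bounds.
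\begin{itemize}
\item A strictly ascending chain of ideals whose $k$-th member is generated in degree at most $k+1$ has bounded length \cite{Sei71}.
\item If an ideal $\mathfrak I$ is generated in bounded degree, then it contains a bounded power of its radical, and $(\mathfrak I:z)$ is generated in bounded degree for every variable $z$ \cite{Her26,DS84}.
\end{itemize}

\begin{lem}\label{pde}
There is an integer $C=C(d,l)\geq1$, nondecreasing in $d$ and $l$, with the following property. Let $P_0=0$, let $P_1,\dots,P_l\in\Q[y]^d$ vanish at $0$, and let $v_j$ lie in the rational span of the coefficients of $P_j$. If real polynomials $\phi_j$ satisfy $\sum_{j=0}^l\phi_j(x+P_j(y))=0$ identically, then $(\partial_{v_1}\cdots\partial_{v_l})^C\phi_0=0$.
\end{lem}

\begin{proof}
On the ring $\Q(y)[\zeta_1,\dots,\zeta_d,z_0,\dots,z_l]$ consider the derivation
\[
\mathcal L=\frac{\partial}{\partial y}+\sum_j\big(P_j'(y)\cdot\zeta\big)z_j\frac{\partial}{\partial z_j},
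\]
and put $r_k=\mathcal L^k(z_0+\dots+z_l)$. This is linear in $z$ and has degree at most $k+1$ in $(\zeta,z)$. If $r_{k+1}\in(r_0,\dots,r_k)$, then that ideal is $\mathcal L$-invariant and contains all the $r_i$. Hence $\mathfrak I=(r_0,r_1,\dots)$ is generated in degree $O_{d,l}(1)$.

Let $u=\prod_{j\ge1}(v_j\cdot\zeta)$. We claim that $u^mz_0\in\mathfrak I$ for some $m$. We may extend scalars to $\CC$, sending $y$ to a transcendental number $y_0$. Let $\mathcal M$ be the $\CC[\zeta]$-module with generators $z_j$ and relations $r_k$. Let $\mathfrak m$ be the maximal ideal of a point $\zeta_0$ with $u(\zeta_0)\ne0$. The entire function
\[
y\mapsto\sum_{j=0}^l\exp\big((P_j(y)-P_j(y_0))\cdot\zeta\big)z_j,
\]
with values in the finite-dimensional space $\mathcal M/\mathfrak m^n\mathcal M$, has $k$-th derivative $r_k=0$ at $y_0$. So it vanishes identically. Its term with $j=0$ is $z_0$. Each other term is $e^{P_j(y)\cdot\zeta_0}$ times a polynomial in $y$, and $P_j\cdot\zeta_0$ is nonconstant because $v_j\cdot\zeta_0\ne0$. Exponentials of distinct polynomials without constant term are linearly independent over $\CC[y]$, so $z_0\in\mathfrak m^n\mathcal M$ for all $n$. By Krull's intersection theorem, $z_0$ vanishes in the localization at $\mathfrak m$. Thus $u$ vanishes on the zero set of the annihilator of $z_0$, and the Nullstellensatz gives the claim.

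By the second fact above we may take $m=C(d,l)$. Comparing the terms linear in $z$ gives $u^Cz_0=\sum_kc_k(y,\zeta)r_k$. Now give $y$ a real value that is not a pole, and substitute $\zeta_i=\partial/\partial x_i$ and $z_j=\phi_j(x+P_j(y))$. Each $r_k$ becomes a $y$-derivative of $\sum_j\phi_j(x+P_j(y))$, which is zero.
\end{proof}

In the second lemma a nilpotent Lie algebra is also regarded as a group, by the Baker--Campbell--Hausdorff formula. Tensor products are over $\Q$.

\begin{lem}\label{split}
Let $\fa,\fb$ be subalgebras of a nilpotent Lie algebra $\fn$ over $\Q$, possibly of infinite dimension. Let $\cT$ be a commutative $\Q$-algebra with subalgebras $\cS,\cO$, not necessarily unital, such that $\cS\cap\cO=0$. Suppose that $a=\alpha b\beta$, with $a\in\fa\otimes\cT$, $b\in\fb\otimes\cT$, $\alpha\in\fn\otimes\cS$ and $\beta\in\fn\otimes\cO$. Then
\[
a\in(\fa\otimes\cS)\cdot\big((\fa\cap\fb)\otimes\cT\big)\cdot(\fa\otimes\cO).
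\]
\end{lem}

\begin{proof}
Let $\fn_i$ be the lower central series, and suppose that $\alpha,\beta\in\fn_i\otimes\cT$. Modulo $\fn_{i+1}$ they are central, so $a\equiv b+\alpha+\beta$. Thus $\alpha+\beta$ vanishes modulo $\fa+\fb+\fn_{i+1}$. Since $\cS\cap\cO=0$, so do $\alpha$ and $\beta$ separately. We can therefore write
\[
\alpha=a'\alpha_1b',\qquad\beta=b''\beta_1a'',
\]
where $a',\alpha_1,b'$ lie in $\fa,\fn_{i+1},\fb$ with coefficients in $\cS$, and $a'',\beta_1,b''$ lie in the same algebras with coefficients in $\cO$. Then $a'^{-1}aa''^{-1}=\alpha_1(b'bb'')\beta_1$ is an equation of the same kind with $i+1$ in place of $i$. After finitely many steps $\alpha$ and $\beta$ are trivial, and the remaining element lies in $(\fa\cap\fb)\otimes\cT$.
\end{proof}

\section{The von Neumann inequality for nilsequences.}

We identify $G$ with its Lie algebra $\fg$. The lattice $\Gamma$ determines a rational structure $\fg_\Q$, and coordinates refer to a rational basis. A polynomial without constant term on a box $\prod[\pm M_i]$ is \emph{smooth} if its coefficient of $n^a$ is $O(\prod M_i^{-a_i})$. It is \emph{rational} if its coefficients lie in $q^{-1}\,{}^*\Z$ for a standard $q$. A \emph{horizontal character} is a linear functional on $\fg$ that kills $[\fg,\fg]$ and is integer-valued on $\Gamma$. A polynomial sequence with $g(0)=1$ is \emph{irrational} if, for every horizontal character $\eta\ne0$, the polynomial $\eta\circ g$ is not the sum of a smooth and a rational one. A \emph{cell} is the intersection of a sub-box of positive measure with a residue class to a standard modulus. We use the theorem of Green and Tao \cite[Theorem 8.6 and erratum]{GT12} in the following qualitative form.

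\begin{known}\label{equi}
An irrational sequence is equidistributed in $G/\Gamma$ on every cell.
\end{known}

Irrationality is unchanged if $\Gamma$ is replaced by a commensurable lattice. If $\eta\circ g=p+p'$ with $p$ smooth and $p'$ rational, choose $\xi\in\fg_\Q$ with $\eta(\xi)=1$. Then $\exp(-p\xi)\,g\exp(-p'\xi)$ takes values in $\ker\eta$. Induction on the dimension gives the usual factorization of an arbitrary polynomial sequence,
\begin{equation}\label{fact}
g=a\,\alpha\,g'\,\beta\,\lambda .
\end{equation}
Here $g(0)=a\lambda$ with $a$ bounded and $\lambda\in{}^*\Gamma$, the sequence $\alpha$ is smooth, $\beta$ is rational, and $g'$ is irrational in a connected rational subgroup $G'$. If $g(0)=1$ we take $a=\lambda=1$.

An \emph{orbit} is a map $z(n)=\st g(n)\Gamma$ defined on $B^\circ$. On $B^\circ$ we have $\alpha\approx1$ and $\beta\in{}^*\Gamma$, so $z$ is the translate by $a_0=\st a$ of the orbit of $g'$. By Theorem~\ref{equi} and saturation, the image of $z$ is the closed submanifold $a_0G'\Gamma/\Gamma$. Only countably many such submanifolds pass through a given point. The \emph{Lie algebra $\fg_z$ of the orbit} is that of $a_0G'a_0^{-1}$. It is the tangent space of the image at each of its points. Hence an inclusion of images gives an inclusion of Lie algebras, and a coordinate projection of an orbit in a product has the projected Lie algebra.

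For a finite set $S\subs B^\circ$, let $z_S(n)=(z(n+h))_{h\in S}$, with Lie algebra $\fg_S\subs\fg_z^S$. Let $\fG(z)$ consist of the functions $\xi:B^\circ\to\fg_z$ with $\xi|_S\in\fg_S$ for all finite $S$. This is a translation-invariant Lie algebra. It maps onto each $\fg_S$, being the limit of a surjective inverse system of finite-dimensional spaces. We write $\nabla_h\xi=T^h\xi-\xi$, and $\nabla_\bh$ for the composition of these operators over a tuple $\bh$.

We now bring in the configuration. In this section $P_0=0$, $P_j(y)=\sum_{e=1}^Dc_{je}y^e$ for $1\le j\le l$, and $v_j\in\Z^d$ lies in the span of $c_{j1},\dots,c_{jD}$. Let $\be_{je}$ be the standard basis of $\Z^{lD}$ and define
\[
\pi(\be_{je})=c_{je},\qquad\sigma(\be_{je})=W^e\be_{je},\qquad\theta=W^{-1}\pi\sigma,\qquad\gamma_j(y)=\sum_ey^e\be_{je},\qquad B=\prod_{j,e}[\pm M^e].
\]
Let $\kappa:\Z^{r}\to\Z^{lD}$ parametrize the lattice $\ker\pi$. For $(y,t_1,\dots,t_l)$ in the box $B'=[\pm M]\times[\pm M^{1/2}]^{lr}$ put
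\[
\rho_0=0,\qquad\rho_j(y,t)=\gamma_j(y)+W^D\sigma^{-1}\kappa(t_j).
\]
Then $\rho_j(B')\subs2B$, $\rho_j(B'^\circ)\subs B^\circ$ and $\theta(\rho_j)=P_j(Wy)/W$. The variables $t_j$ record that the configuration lives in dimension $d$ rather than $lD$. Finally, choose a rational combination $\tilde v_j$ of $\be_{j1},\dots,\be_{jD}$ with $\pi(\tilde v_j)=v_j$, and put
\[
E_j=\{mW\sigma^{-1}\tilde v_j:m\in E\}\subs B^\circ,\qquad\text{so that}\quad\theta(E_j)=Ev_j .
\]

Given an orbit $z$ on $B^\circ$, its \emph{configuration orbit} is $(z(n+\rho_j(y,t)))_{0\le j\le l}$, defined on $B^\circ\times B'^\circ$. Its Lie algebra $\fh\subs\fg_z^{l+1}$ contains the diagonal. For $J\subs[l]$ let
\[
\fk_J=\{\xi_0:\ (\xi_0,\dots,\xi_l)\in\fh,\ \xi_j=0\text{ for all }j\in J\},\qquad\fk=\fk(z)=\fk_{[l]} .
\]
As in Goursat's lemma, these are ideals of $\fg_z$, and
\begin{equation}\label{comm}
\fk_\emptyset=\fg_z,\qquad[\fk_J,\fk_{J'}]\subs\fk_{J\cup J'}.
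\end{equation}
We shall show that boundedly many differences send $\fG(z)$ into $\fk$, first modulo commutators.

\begin{lem}\label{abel}
Let $C$ be as in Lemma~\ref{pde}. If $\bh$ consists of $3C$ elements of each $E_j$, then $\nabla_\bh\xi$ takes values in $[\fg_z,\fg_z]+\fk(z)$ for every $\xi\in\fG(z)$.
\end{lem}

\begin{proof}
After a translation we may assume that $z$ is the orbit of an irrational sequence $g$ in $G$. Factor
\begin{equation}\label{patt}
\big(g(n+\rho_j(y,t))\big)_{0\le j\le l}=\alpha\,g'\beta
\end{equation}
on $B\times B'$. Then $g'$ takes values in $\fh$, and $\fh,\fk$ are rational. Let $\eta$ be a horizontal character killing $\fk$, and put $\phi=\eta\circ g$. It suffices to show that $\nabla_\bh\phi$ is infinitesimal modulo $1$ on $B^\circ$. Indeed, the image of $z_S$, for $S=\{\om\cdot\bh\}$, then lies in a level set of the alternating sum of $\eta$, which gives $\eta(\nabla_\bh\xi(0))=0$.

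Let $\cT={}^*\R[n]$. Let $\cS$ consist of the sums of a smooth polynomial on $B$ and a constant $O(M^{-1/2})$. Let $\cO$ consist of the polynomials with coefficients in $(k!W^k)^{-1}\,{}^*\Z$ for some standard $k$. These are subalgebras over $\Q$, and $\cS\cap\cO=0$ by \eqref{MW}.

In the polynomial identity \eqref{patt} replace $(n,y,t)$ by $(n+\sigma^{-1}u,\,y/W,\,t/W^D)$, where $u$ is a new vector variable. Regard the result as an equation in $\fn\otimes\cT$, where $\fn=\fg_\Q^{l+1}[u,y,t]$. The left side becomes $\iota(\hat g)$, where $\hat g(u)=g(n+\sigma^{-1}u)$ and
\[
\iota:\fg_\Q[u]\to\fn,\qquad\iota(p)=\big(p(u),\ p(u+\gamma_1(y)+\kappa(t_1)),\ \dots,\ p(u+\gamma_l(y)+\kappa(t_l))\big).
\]
Note that $\iota$ does not involve $W$. On the right, $\alpha$ has coefficients in $\cS$, $\beta$ has coefficients in $\cO$, and $g'\in\fb\otimes\cT$ with $\fb=\fh_\Q[u,y,t]$. Let $\fa$ be the image of $\iota$, and define a linear functional on $\fa$ by
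\[
\ell(\iota p)=\big((\partial_{\tilde v_1}\cdots\partial_{\tilde v_l})^C\eta p\big)(0).
\]
It kills $[\fa,\fa]$, so it is a group homomorphism.

It also kills $\fa\cap\fb$. Since $\eta$ kills $\fk$, there are linear functionals $\eta_j$ such that $\eta(\xi_0)+\sum_{j\ge1}\eta_j(\xi_j)=0$ on $\fh$. If $\iota p\in\fb$, then
\[
\eta p(u)+\sum_{j\ge1}\eta_jp\big(u+\gamma_j(y)+\kappa(t_j)\big)=0 .
\]
Only one term involves $t_j$, so each $\eta_jp$ is invariant under $\ker\pi$, and then so is $\eta p$. These polynomials descend to the image of $\pi$, which has dimension at most $d$. Lemma~\ref{pde} gives $\ell(\iota p)=0$.

Let $\partial_j$ denote differentiation along $\sigma^{-1}\tilde v_j$. By Lemma~\ref{split},
\[
\psi:=(\partial_1\cdots\partial_l)^C\phi=\ell(\iota\hat g)\in\cS+\cO .
\]
For $h\in E_j$ we have $\nabla_h=\exp(mW\partial_j)-1$ with $m\in E$. Hence $\nabla_\bh\phi$ is a standard rational combination of terms, each a product of $k\ge3Cl$ numbers $mW$ and a derivative of $\psi$ of order $k-Cl$. The part of $\psi$ in $\cO$ contributes integers, by the divisibility of the elements of $E$. The part in $\cS$ contributes $O\big((WM^{1/2})^kM^{-(k-Cl)}\big)=O(W^kM^{-k/6})$ on $B$, which is infinitesimal.
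\end{proof}

Put $C_0=0$ and $C_l=2C_{l-1}+2+3C(d,l)$.

\begin{prop}\label{lie}
If $\bh$ consists of $C_l$ elements of each $E_j$, then $\nabla_\bh\xi$ takes values in $\fk(z)$ for every orbit $z$ and every $\xi\in\fG(z)$.
\end{prop}

\begin{proof}
We use induction on $l$, and again assume that $z$ is the orbit of an irrational sequence in $G$.

\emph{Step 1. Let $J\subsetneq[l]$. If a tuple $\bh$ in $B^\circ$ contains $C_{l-1}+1$ elements of $E_j$ for each $j\in J$, then $\nabla_\bh\xi$ takes values in $\fk_J$.}

We may assume $J\ne\emptyset$. Let $B_J$ be the box of the subconfiguration indexed by $\{0\}\cup J$. Since $\fG(z)$ is closed under differences, it is enough to treat $\bh=(h,\bh')$, where $h\in B_J^\circ$ and $\bh'$ consists of $C_{|J|}$ elements of each $E_j$, $j\in J$. Put $S=\{\om\cdot\bh'\}$.

Let $\mathfrak l$ be the Lie algebra of the orbit $(z_S(n),z_S(n+m))$ on $B^\circ\times B_J^\circ$, and let $\fn=\{\xi':(0,\xi')\in\mathfrak l\}$. Restricting to $m=0$ and to $m=h$ shows that $\mathfrak l$ contains $(\xi|_S,\xi|_S)$ and $(\xi|_S,(T^h\xi)|_S)$. Hence $(\nabla_h\xi)|_S\in\fn$.

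For $n\in B^\circ$ consider the orbit $z^n(m)=z(n+m)$ on $B_J^\circ$. The set $\exp(\fn)z_S(0)$ is covered by the images of those $z^n_S$ for which $z_S(n)=z_S(0)$. There are only countably many such images, and they are closed. By Baire's theorem one of them contains an open piece of $\exp(\fn)z_S(0)$. For this $n$, the Lie algebra of $z^n_S$ contains $\fn$. The induction hypothesis for $z^n$ now gives $\nabla_{\bh'}\nabla_h\xi(0)\in\fk(z^n)$. The configuration orbit of $z^n$ lies in a coordinate projection of that of $z$, so $\fk(z^n)\subs\fk_J$.

\emph{Step 2. We have $\fg=\sum_j\fk_{\{j\}}$.}

Call the sum $\fk'$; it is a rational ideal. For $(\xi_0,\dots,\xi_l)\in\fh$, subtracting a diagonal element gives $\xi_0-\xi_j\in\fk_{\{j\}}$. So the configuration orbit is diagonal modulo $\fk'$. Thus $z$ modulo $\fk'$ is invariant under all $\gamma_j(y)$ with $y\in[\pm M]^\circ$, and it is enough to show that these vectors generate $B^\circ$.

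An integer combination of $\gamma_j(y),\dots,\gamma_j(Dy)$ equals a nonzero standard multiple of $y^e\be_{je}$. By polarization and divisibility, the group generated contains $y_1\cdots y_e\be_{je}$ for all $y_i\in[\pm M]^\circ$. Let $0\le a\in[\pm M^e]^\circ$. By saturation there is $0<b\le M^{1/2}$, divisible by all standard positive integers, with $b^e\mid a$ and $a\le(M/b^2)^e$. Writing $a/b^e$ in base $m=\lfloor M/b^2\rfloor+1$, with digits $a_i$, gives $a=\sum_{i<e}(ba_i)(bm)^ib^{e-1-i}$. Each summand is a product of $e$ elements of $[\pm M]^\circ$, as required.

\emph{Step 3. If $\bh'$ consists of $2C_{l-1}+2$ elements of each $E_j$, then $\nabla_{\bh'}[\xi,\xi']$ takes values in $\fk$ for all $\xi,\xi'\in\fG(z)$.}

By the Leibniz rule this function is a sum of brackets $[\nabla_{\bh_1}\xi_1,\nabla_{\bh_2}\xi_2]$, where $(\bh_1,\bh_2)$ is a splitting of $\bh'$ and $\xi_1,\xi_2\in\fG(z)$. Let $J_i$ be the set of $j$ for which $\bh_i$ receives at least $C_{l-1}+1$ of the elements of $E_j$. Then $J_1\cup J_2=[l]$. If both sets are proper, we apply Step 1 and \eqref{comm}. If, say, $J_1=[l]$, then by Step 1 the first entry lies in $\fk_{[l]\setminus\{j\}}$ for every $j$. Its bracket with each $\fk_{\{j\}}$ lies in $\fk$, and we apply Step 2.

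\emph{Step 4.} Split the given tuple as $(\bh',\bh'')$, with $\bh'$ as in Step 3, and put $S=\{\om\cdot\bh'\}$. The linear map $\fg_S\to\fg/\fk$, $\xi\mapsto\nabla_{\bh'}\xi(0)$, kills $[\fg_S,\fg_S]$ by Step 3. It also kills $\fk(z_S)$, since $\fk(z_S)\subs\fk^S$. By Lemma~\ref{abel}, applied to the orbit $z_S$, the element $(\nabla_{\bh''}\xi)|_S$ lies in the sum of these two spaces. This proves the proposition.
\end{proof}

\begin{prop}\label{top}
Let $H=\theta(B^\circ)\subs X$ and let $f_0,\dots,f_l\in\cZ(H^\infty)$ be bounded. If $f_0$ is uniform for the list of $C_l+1$ copies of each $Ev_j$, then $\La(f_0,\dots,f_l)=0$.
\end{prop}

\begin{proof}
We may assume that the $f_j$ are standard parts of internal functions. We have $\La(f_0,\dots,f_l)=\EE_x\tilde\La(f_{0,x},\dots,f_{l,x})$, where
\[
\tilde\La(\psi_0,\dots,\psi_l)=\EE_{n\in B}\,\EE_{(y,t)\in B',\,y>0}\prod_j\psi_j\big(n+\rho_j(y,t)\big).
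\]
The box $B$ is invariant, up to null sets, under shifts of size $O(M^{1/2})$, so box norms along the sets $I_kW\sigma^{-1}\tilde v_j$ make sense on $B$ for large $k$. For almost every $x$ the function $\varphi=f_{0,x}$ has vanishing box norm along $C_l+1$ copies of each of these sets, for all large $k$. By Lemma~\ref{window}, we also have $f_{j,x}\in\Nil(3B)$. Fix such an $x$. It suffices to prove, for nilsequences $\psi_j$, that
\begin{equation}\label{goal}
|\tilde\La(\psi_0,\dots,\psi_l)|\le\|\psi_0-\varphi\|_{L^2(B)}\prod_{j\ge1}\|\psi_j\|_\infty ,
\end{equation}
since we may then let $\psi_0\to\varphi$, and afterwards $\psi_j\to f_{j,x}$ one at a time.

Let $\tau(n)\in[-3,3]^{lD}\times\widehat\Z^{lD}$ record the standard parts of the numbers $n_{je}/M^e$ and the residues of $n$ to standard moduli. Applying \eqref{fact} to the product of the underlying sequences, and passing to a smaller lattice, we can write $\psi_j(n)=F_j(\tau(n),\st g(n)\Gamma)$, with $F_j$ continuous and a single irrational sequence $g$. Let $K$ be the normal rational subgroup of $G$ whose Lie algebra is the ideal $\fk$ of its orbit. Let $\psi_0^K$ be obtained by averaging $F_0$ over the compact $K$-orbits.

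By \eqref{patt} and Theorem~\ref{equi}, on each small cell of $B\times B'$ the sequence $(g(n+\rho_j)\Gamma)_j$ is nearly equidistributed for a measure invariant under a conjugate of $\exp\fh$. The $\tau(n+\rho_j)$ are nearly constant there. Every conjugate of $\exp\fh$ contains $K\times\{1\}^l$. Hence
\[
\tilde\La(\psi_0,\psi_1,\dots,\psi_l)=\tilde\La(\psi_0^K,\psi_1,\dots,\psi_l).
\]
Equidistribution of $g$ also gives $\|\psi_0^K\|^2=\langle\psi_0,\psi_0^K\rangle$ in $L^2(B)$. If $\langle\varphi,\psi_0^K\rangle=0$, then $\|\psi_0^K\|\le\|\psi_0-\varphi\|$ and \eqref{goal} follows. It remains to prove this orthogonality.

Let $\bar g,\bar\Gamma$ be the images of $g,\Gamma$ in $G/K$. Choose a countable set $\mathcal F$ of nilsequences, containing $1$ and closed under products, which contains a dense set of the functions $F(\tau(n),\st\bar g(n)\Gamma')$ for each finite-index subgroup $\Gamma'$ of $\bar\Gamma$. Let $u_\om\in\mathcal F$, and let $\bh$ have $C_l$ entries from each set $(I_k-I_k)W\sigma^{-1}\tilde v_j$. One application of the Cauchy--Schwarz inequality in a spare direction, followed by the Gowers--Cauchy--Schwarz inequality, shows that
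\begin{equation}\label{orth}
\EE_{n\in B}\ \varphi(n)\prod_{\om\ne0}u_\om(n+\om\cdot\bh)=0
\end{equation}
for almost every such $\bh$. By saturation there is one tuple $\bh$, with $C_l$ entries in each $E_j$, for which \eqref{orth} holds for all choices of $u_\om\in\mathcal F$.

We claim that the values $u(n+\om\cdot\bh)$, for $u\in\mathcal F$ and $\om\ne0$, determine $\psi_0^K(n)$. Factor $(\bar g(n+\om\cdot\bh))_\om=a\alpha g'\beta\lambda$ as in \eqref{fact}. By Proposition~\ref{lie}, every element of the Lie algebra of this orbit has alternating sum zero. So no nonzero element is supported at $\om=0$, and the same holds for the conjugate group $G'$. In other words, forgetting the coordinate $\om=0$ is injective on $G'$.

Write $b\sim b'$ if $b\Gamma'\approx b'\Gamma'$ for all finite-index subgroups $\Gamma'$ of the relevant lattice. An injective rational homomorphism reflects this relation: it embeds the corresponding compact quotients, and the preimages of finite-index subgroups are cofinal among finite-index subgroups.

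Suppose that $n,n'\in B$ give the same values. Then $\tau(n)=\tau(n')$, and $\bar g(n+\om\cdot\bh)\sim\bar g(n'+\om\cdot\bh)$ for $\om\ne0$. The first fact gives $\alpha(n)\approx\alpha(n')$ and $\beta(n)\Gamma'=\beta(n')\Gamma'$ for all $\Gamma'$. It is enough to use subgroups $\Gamma'$ normalized by $\lambda$ and by the values of $\beta$. Hence, for each $\om$,
\[
\bar g(n+\om\cdot\bh)\sim\bar g(n'+\om\cdot\bh)\iff g'_\om(n)\sim g'_\om(n').
\]
The right side holds for $\om\ne0$, and by injectivity it holds for $\om=0$ too. This proves the claim.

By saturation, the graph of the function that expresses $\psi_0^K(n)$ through these countably many values is compact. That function is therefore continuous. By the Stone--Weierstrass theorem, $\psi_0^K$ is a uniform limit of linear combinations of the products $\prod_{\om\ne0}u_\om(n+\om\cdot\bh)$. Now \eqref{orth} gives $\langle\varphi,\psi_0^K\rangle=0$.
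\end{proof}

\section{Reduction to nilsequences and proof of Theorem 2.}

A \emph{graded space} is a space $U=U_1y\oplus\dots\oplus U_Dy^D$ of polynomials, where each $U_e$ is a subspace of $\Q^d$. Let $H_U\subs X$ be generated by the elements $nW^{e-1}c$ with $c\in U_e\cap\Z^d$ and $n\in[\pm M^e]^\circ$. Any finite sets of integer vectors spanning the $U_e$ present this group in the form $\theta(B^\circ)$. We have $H_{U+U'}=H_U+H_{U'}$, and in lists we write $U$ for $H_U$. For a polynomial $R$, let $\langle R\rangle$ be the smallest graded space containing it, and $\lead(R)$ the line spanned by its leading term.

We shall group the points of the configuration into classes modulo $U$. The product of the functions in one class depends on $y$ as well as on $x$, so we work on $Z=X\times\Z/M\Z$, with $y$ represented in $[M]$. Put
\[
Y=\{0\}\times[\pm M]^\circ,\qquad\cN=\cZ(Y^\infty),\qquad S_RF(x,y)=F\big(x+R(Wy)/W,\ y\big).
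\]
Note that $L^2(X)\subs\cN$. For a family $\cR=(R_0,\dots,R_k)$ of distinct polynomials in $\Z[y]^d$, of degree at most $D$ and vanishing at $0$, let
\[
\La_\cR(F_0,\dots,F_k)=\int_Z\prod_iS_{R_i}F_i .
\]
The operators $S_R$ commute with translations by $X$. They therefore preserve $\cZ(\bc)$ and $\bc$-uniformity for every list $\bc$ of subgroups of $X$. We say that such a list \emph{controls} $\La_\cR$ on a factor if $\La_\cR(F_0,\dots,F_k)=0$ whenever all $F_i$ are bounded elements of that factor and one of them is $\bc$-uniform.

The following lemma is a relative of the dual--difference interchange of Peluse and Prendiville \cite{PP24}.

\begin{lem}\label{lift}
Let $\cY$ be an $X$-invariant factor and let $\bb,\bc,\bu$ be lists in $X$. Suppose that $\bb$ controls $\La_\cR$ on $\cY\cap\cZ(\bu)$. If $(\bc,\bu)$ controls $\La_\cR$ on an $X$-invariant factor $\cY'\subs\cY$, then so does $(\bc,\bb)$.
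\end{lem}

\begin{proof}
We may replace each function by its projection to $\cZ(\bc,\bu)$. So it is enough to show that $(\bc,\bb)$ controls $\La_\cR$ on $\cY\cap\cZ(\bc,\bu)$. Let $F_0$ be the uniform function. Both here and in the hypothesis on $\bb$, $F_0$ need only lie in $\cY$, because it can be projected to the box factor containing the other functions. By approximation and induction we may assume that $\bc$ is a single group $H$, and that $F_1,\dots,F_k$ are dual functions with constituents in $\cY$. Such a function has the form
\[
F_i=\EE_{m\in Q_i-Q_i}\,T^mu_i\cdot D_{i,m},
\]
where $Q_i\subs X$ is a F\o lner set of $H$, $u_i$ is bounded, and the $D_{i,m}\in\cY\cap\cZ(\bu)$, $m\in X$, are uniformly bounded. If $h$ lies in a sufficiently small F\o lner set $Q$ of $H$, then
\[
T^hF_i=\EE_m\,T^mu_i\cdot T^hD_{i,m-h}+O(\eps).
\]
Translate all the functions by $h$, average over $h\in Q$, and remove the factors $T^mu_i$ by the Cauchy--Schwarz inequality. This gives
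\[
|\La_\cR(F_0,\dots,F_k)|^2\ll\eps^2+\EE_{m_1,\dots,m_k}\EE_{h,h'\in Q}\,\La_\cR\big(T^hF_0\cdot T^{h'}F_0,\ D_1',\dots,D_k'\big),
\]
with $D_i'=T^hD_{i,m_i-h}\cdot T^{h'}D_{i,m_i-h'}\in\cY\cap\cZ(\bu)$. By \eqref{rec} the first argument is $\bb$-uniform for almost all $h,h'$, so the average vanishes.
\end{proof}

\begin{lem}\label{shear}
If $R\in U$ has integer coefficients, then $S_R$ preserves $\cN\cap\cZ(U^\infty)$.
\end{lem}

\begin{proof}
By Lemma~\ref{concat} this factor is $\cZ((H_U+Y)^\infty)$. Write $H_U=\theta(B^\circ)$, with the coefficients of $R$ among the generators. Then $R(Wy)/W=\theta(\gamma(y))$ for an integer polynomial $\gamma$ mapping $[M]$ into $B$. By Lemma~\ref{window}, a bounded $F$ lies in the factor if and only if, for almost every $x$, the function $F(x+\theta(n),y)$ is an $L^2$ limit of nilsequences on $B\times[M]$. (Reduction modulo $M$ is harmless, as indicators of intervals are such limits.) The same holds with $2B$ in place of $B$. The substitution $n\mapsto n+\gamma(y)$ takes nilsequences to nilsequences, and the lemma follows.
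\end{proof}

PET induction enters through the following case of \cite[Theorem 1.1]{KKL}.

\begin{known}\label{kkl}
Let $q_1,\dots,q_m\in\Z[y]^r$ be distinct, without constant term, of degrees $1\le d_j\le D'$, and with leading coefficients $b_j$. There is $t$ such that the following holds for $\eps>0$ and large $M'$. If $f_j:\Z^r\to[-1,1]$ are supported on the cube $[M'^{D'}]^r$ and
\[
\Big|\EE_x\EE_{y\in[M']}f_0(x)\prod_{j\ge1}f_j(x+q_j(y))\Big|\ge\eps,
\]
then the box norm of $f_0$ along $t$ copies of each $b_j[\pm M'^{d_j}]$ is $\gg_\eps1$. Sums over $x$ are normalized by the size of the cube.
\end{known}

We use it as follows. Let $X'$ be any ultraproduct of finite abelian groups, let $M'$ be unbounded, and let $q_j(y)=\sum_{e=1}^{d_j}b_{je}y^e$ with $b_{je}\in X'$. Then, for bounded functions,
\begin{equation}\label{pet}
f_0\text{ uniform for }\big((b_{jd_j}[\pm M'^{d_j}]^\circ)^\infty\big)_j\quad\Longrightarrow\quad\EE_{y\in[M']}\int_{X'}f_0\prod_{j\geq1}T^{q_j(y)}f_j=0 .
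\end{equation}
To see this, apply Theorem~\ref{kkl} to the polynomials $\sum_e\be_{je}y^e$ and the functions $n\mapsto f_j(x+\sum n_{ie}b_{ie})$, and integrate over $x$. Taking $D'>\max d_j$ makes the boundary effects negligible.

\begin{lem}\label{base}
For $k\ge1$, the list $\bu=(\lead(R_i-R_{i'})^\infty)_{i<i'}$ controls $\La_\cR$ on $\cN$.
\end{lem}

\begin{proof}
We may assume that $F_0$ is $\bu$-uniform and $R_0=0$. Let $\mathcal W$ be the $X$-invariant factor generated by the $S_{R_i}\cN$, $i\ge1$. Put $F=\prod_{i\ge1}S_{R_i}F_i$ and $F'=F-\Pi_\bu F$. Then $F'\in\mathcal W$ by Lemma~\ref{factor}, $F'$ is $\bu$-uniform, and $\La_\cR(F_0,\dots,F_k)=\langle F_0,F'\rangle$. As $F_0\in\cN$, it suffices to show that $F'$ is $Y^\infty$-uniform.

Expand a box norm of $F'$ along $Y$, with variables $h$. At each vertex $\om\ne0$, approximate $F'$ by a linear combination of products $\prod_iS_{R_i}D_i$, where the $D_i$ are dual functions of $Y^\infty$. Collect the averaging variables of all these dual functions into $m\in(\Z/M\Z)^n$; they have a bounded density $\varrho$. We must show that averages of the form
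\[
\EE_{y,h}\,\EE_{x,m}\ F'(x,y)\varrho(m)\prod_au_a\Big(x+\tfrac1WR_{i_a}\big(W(y+\om_a\cdot h)\big),\ y+\om_a\cdot h+\om_a'\cdot m\Big)
\]
vanish. Here the $u_a$ are bounded, $i_a\ge1$, and $\om_a,\om_a'$ are nonzero vectors of zeros and ones.

Let $q$ be a large standard factorial and $M'=\lfloor M/q^2\rfloor$. Add $qz$ to every component of $h$, average over $z\in[M']$, and discard the pairs $(y,h)$ for which this can cause a wraparound modulo $M$. The error tends to $0$ as $q\to\infty$.

Fix $y$ and $h$, and view each factor as a function of $(x,m)\in X'=X\times(\Z/M\Z)^n$. The second argument of $u_a$ has increased by $|\om_a|qz$, which amounts to translating one coordinate of $m$ in the support of $\om_a'$. Thus the $a$-th factor is a fixed function translated by a polynomial in $z$. If $cy^e$ is the leading term of $R_{i_a}$, this polynomial has degree $e$, and its coefficient of $z^e$ has $X$-component $(|\om_a|q)^eW^{e-1}c$. The corresponding group in \eqref{pet} projects onto $H_{\lead(R_{i_a})}$.

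For almost every $y$ the function $F'(\cdot,y)$ is $\bu$-uniform. By \eqref{rec}, almost all of its derivatives $\Delta_{h'}F'(\cdot,y)$ along $\bu$ have mean zero. Hence $F'(\cdot,y)\otimes\varrho$ satisfies the hypothesis of \eqref{pet}, and the average vanishes.
\end{proof}

We now pass from the leading terms to all the terms.

\begin{prop}\label{dec}
For $k\ge1$ and every graded space $U$, the list
\[
\bb_U=\big((U+\langle R_i-R_{i'}\rangle)^\infty\big)_{i<i'}
\]
controls $\La_\cR$ on $\cN\cap\cZ(U^\infty)$.
\end{prop}

\begin{proof}
We use downward induction on $\dim U$. If some $R_i-R_{i'}$ lies in $U$, the list contains $U^\infty$, and a uniform function in $\cZ(U^\infty)$ is zero.

Otherwise choose a complement to each lattice $U_e\cap\Z^d$ in $\Z^d$. Write $R_i=R_i'+R_i''$, with $R_i''\in U$ and with the coefficients of $R_i'$ in these complements. The $R_i'$ are distinct, and the lines $V_{ii'}=\lead(R_i'-R_{i'}')$ do not lie in $U$. We have $S_{R_i}F_i=S_{R_i'}(S_{R_i''}F_i)$. By Lemmas~\ref{shear} and~\ref{base}, the list $(V_{ii'}^\infty)$ controls $\La_\cR$ on $\cN\cap\cZ(U^\infty)$. By Lemma~\ref{concat}, so does $((U+V_{ii'})^\infty)$.

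By induction, $\bb_{U+V_{ii'}}$ controls $\La_\cR$ on $\cN\cap\cZ((U+V_{ii'})^\infty)$. So does $\bb_U$, whose groups are smaller. Lemma~\ref{lift}, with $\cY=\cN$, lets us replace the blocks $(U+V_{ii'})^\infty$ by $\bb_U$ one at a time. Finitely many copies of $\bb_U$ form the same list as one copy.
\end{proof}

We return to the polynomials and vectors of Theorem~\ref{box}. Put $s_0=1$, $s_k=1+\binom{k+1}2s_{k-1}$ and $s=(C_l+1)s_l$. Let $\ba$ be the list of $s$ copies of each $Ev_{jj'}$. Its length depends only on $d$ and $l$.

\begin{prop}\label{control}
The list $\ba$ controls $\La$ on $L^2(X)$.
\end{prop}

\begin{proof}
Let $\ba_0$ consist of $C_l+1$ copies of each $Ev_{jj'}$. We prove by induction on $k$ that if the $P_j$ fall into at most $k+1$ classes modulo $U$, then $s_k$ copies of $\ba_0$ control $\La$ on $L^2(X)\cap\cZ(U^\infty)$. The proposition is the case $U=0$, $k=l$.

Let $J$ be a class, and $\La_J$ the average \eqref{La} formed with the points of $J$ only. Then $\ba_0$ controls $\La_J$ on $L^2(X)\cap\cZ(U^\infty)$. If $|J|=1$, this says that uniform functions have mean zero. Otherwise it is Proposition~\ref{top}, with the point carrying the uniform function taken as the origin, because the group $H$ of that proposition lies in $H_U$. This settles the case $k=0$.

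Now let the classes be $J_0,\dots,J_k$ with $k\ge1$, and let $R_i$ be one of the polynomials in the $i$-th class. Then
\[
\La(f_0,\dots,f_l)=\La_\cR(F_0,\dots,F_k),\qquad F_i=\prod_{j\in J_i}S_{P_j-R_i}f_j ,
\]
and $F_i\in\cN\cap\cZ(U^\infty)$ by Lemma~\ref{shear}. Suppose that some $f_j$ with $j\in J_i$ is $(\ba_0,\bb_U)$-uniform. A box norm of $F_i$ along $m$ members of $\bb_U$ has $2^m$-th power
\[
\EE_h\,\La_{J_i}\big((\Delta_hf_{j'})_{j'\in J_i}\big),
\]
which vanishes by \eqref{rec} and the preceding paragraph. So $F_i$ is $\bb_U$-uniform. By Proposition~\ref{dec}, $(\ba_0,\bb_U)$ controls $\La$ on $L^2(X)\cap\cZ(U^\infty)$.

Modulo each of the $\binom{k+1}2$ spaces $U+\langle R_i-R_{i'}\rangle$ there are at most $k$ classes. By induction and Lemma~\ref{lift}, with $\cY=L^2(X)$, each block of $\bb_U$ can be replaced by $s_{k-1}$ copies of $\ba_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{box}]
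If the theorem fails for some $\eps$, take an ultraproduct of counterexamples, one for each $k$. Then \eqref{MW} holds, $|\La(f_0,\dots,f_l)|\ge\eps$, and some $f_j$ has box norm zero along the sets $I_{k^*}v_{ii'}$ for an unbounded $k^*$. Since $I_{k^*}\subs E$, the argument for $(*)$ expresses every dual function of $\ba$ as an average of dual functions along these sets. By the Gowers--Cauchy--Schwarz inequality $f_j\perp\cZ(\ba)$, contradicting Proposition~\ref{control}.
\end{proof}

\section{The main decomposition.}

Let $\mathcal P$ be non-degenerate. The span of the coefficients of $P_j-P_{j'}$ lies in no coordinate hyperplane, so we can choose the vectors $v_{jj'}$ with all coordinates nonzero. Put
\[
m=2l+2^{|\ba|},\qquad n_0=(m+1)2^{2^m},
\]
and take $\eps_0,L_0$ from Proposition~\ref{forms}. They depend only on $d$ and $l$. Given a sequence of sets $A\subs\PP_{N'}^d$ of relative density at least $\delta$, with $N'\to\infty$, form the ultraproduct of the objects of Section 2. Condition \eqref{MW} holds because $W\le\log\log N'$. In this section $\EE$ is the internal average.

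Let $\cA$ be the real algebra generated by the internal dual functions along the sets $I_kv_{jj'}$, one for each member of $\ba$, with $k$ standard and with bounded internal constituents. Its standard parts are dense in $\cZ(\ba)$. A \emph{polynomial dual} is a function
\[
F(x)=\EE_{y\in[M]}\prod_{j\ne i}f_j\big(x+(P_j-P_i)(Wy)/W\big),
\]
where each $f_j$ is either the function $f$ of \eqref{fnu} or an internal function bounded by $1$.

\begin{lem}\label{nu}
If $\phi\in\cA$ and $F$ is a polynomial dual, then $\EE(\nu-1)\phi\approx0$ and $\EE(\nu-1)(F-\phi)^2\approx0$.
\end{lem}

\begin{proof}
By $(*)$, elements of $\cA$ are uniformly approximated by linear combinations of averages of single dual functions $\mathcal D$. Also $\EE(\nu+1)|F|=O(1)$ by Proposition~\ref{forms}. It therefore suffices to show that $\nu-1$ has infinitesimal correlation with $\mathcal D$, with $F\mathcal D$ and with $F^2$. Each of these correlations is an average of the kind treated in Proposition~\ref{vn}, with at most $m$ functions besides $\nu-1$. The variables lie in $W[M]$ and $WI_k$, which form admissible ranges. The families are non-degenerate because $\mathcal P$ is, and because no $v_{jj'}$ has a zero coordinate.
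\end{proof}

\begin{prop}\label{model}
There is an internal function $g:X\to[0,1]$ such that $\EE g\approx\EE f$ and $\EE(f-g)F\approx0$ for every polynomial dual $F$.
\end{prop}

\begin{proof}
Let $\phi\in\cA$. By the Weierstrass theorem its positive part $\phi_+$ is uniformly approximated by elements of $\cA$. Lemma~\ref{nu} gives
\[
\st\EE f\phi\le\st\EE\nu\phi_+=\st\EE\phi_+ .
\]
Hence $\phi\mapsto\st\EE f\phi$ extends to a bounded functional on $\cZ(\ba)$, represented by a function with values in $[0,1]$. Let $g$ be an internal lifting of this function. Then $\EE(f-g)\phi\approx0$ for all $\phi\in\cA$, and in particular for $\phi=1$.

We treat $F$ by induction on the number $n$ of occurrences of $f$ in it, following \cite{CFZ15}. Let $F_\nu$ be obtained from $F$ by replacing $f$ with $\nu$ and the bounded functions with $1$. Then $|F|\le F_\nu$, and $\EE(F_\nu-1)^2\approx0$ by Proposition~\ref{forms}. So $F$ is infinitesimally close in $L^2$ to its truncation $F_1$ to $[-1,1]$.

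Let $\psi$ be internal and bounded by $1$, with $\ba$-uniform standard part. Then $\EE\psi F$ is a value of $\La$ in which $n$ arguments equal $f$. By the induction hypothesis we may replace them by $g$, one at a time, with infinitesimal error. All arguments are then bounded, and Proposition~\ref{control} gives $\EE\psi F\approx0$. Hence $\st F_1\in\cZ(\ba)$.

For each standard $\eps>0$ we can therefore find $\phi\in\cA$ with $\EE(F-\phi)^2\le\eps$. By the Cauchy--Schwarz inequality and Lemma~\ref{nu},
\[
|\EE(f-g)(F-\phi)|^2\le\EE(\nu+1)\cdot\EE(\nu+1)(F-\phi)^2\le5\eps .
\]
Since $\EE(f-g)\phi\approx0$, this completes the induction.
\end{proof}

\section{Proof of Theorem 1.}

The last ingredient is the finite form of the theorem of Bergelson and Leibman \cite{BL96}.

\begin{known}\label{bl}
Let $\gamma_0,\dots,\gamma_l\in\Z[y]^r$ vanish at $0$, and let $\delta>0$. There is $K$ such that every subset of $[K]^r$ of density at least $\delta$ contains $n+\gamma_0(z),\dots,n+\gamma_l(z)$ for some $n$ and some $z\in[K]$.
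\end{known}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $P_0=0$. Let $L_0$ be as in Section 8 and put $L=L_0+1$. Suppose that the theorem fails for some $\delta$ and $\mathcal P$. Take a sequence of counterexamples $A\subs\PP_{N'}^d$ with $N'\to\infty$, and form the ultraproduct as in Section 8.

For $y\in[M]$ we have $0<Wy<\log^LN'$, and the points $P_j(Wy)$ are distinct because $W$ is unbounded. The support of $f$ excludes wraparound. Hence $\La(f,\dots,f)=0$. By Proposition~\ref{model} we may replace the arguments by $g$ one at a time, so
\begin{equation}\label{zero}
\La(g,\dots,g)\approx0,\qquad\text{while}\quad\st\EE g\ge\delta'.
\end{equation}

We finish with the usual averaging argument. The set $\Omega=\{x:g(x)\ge\delta'/2\}$ has density at least $\delta'/3$. Let $\gamma_0=0$, let $\gamma_j$ and $c_{je}$ be as in Section 6, and take $K$ from Theorem~\ref{bl} with $r=lD$ and density $\delta'/6$. For $x\in X$ and $1\le u\le M/K$ consider the map
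\[
[K]^r\to X,\qquad n\mapsto x+\sum_{j,e}n_{je}\,u^eW^{e-1}c_{je}.
\]
For a proportion at least $\delta'/6$ of the pairs $(x,u)$, the preimage of $\Omega$ has density at least $\delta'/6$, and so contains a configuration $(n+\gamma_j(z))_j$. A single pair $(n,z)$ serves for a proportion at least $\delta'/(6K^{r+1})$ of the pairs $(x,u)$. The image of this configuration is $(x'+P_j(Wuz)/W)_j$, where $x'$ is the image of $n$, and the map $(x,u)\mapsto(x',uz)$ is injective. Therefore
\[
\La(g,\dots,g)\ge\Big(\frac{\delta'}2\Big)^{l+1}\frac{\delta'}{12K^{r+2}} .
\]
The right side is a positive standard number, which contradicts \eqref{zero}.
\end{proof}

\end{document}
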